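\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\Or}{\mathrm O}\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Orbit spaces of compact linear groups\\ with commutative connected component\\ as quotients by finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact linear group whose identity component is a torus, we determine when the orbit space is homeomorphic to that of a finite linear group, and prove that the homeomorphism can then be chosen polynomial. We deduce a criterion, in terms of generators alone, for the orbit space to be a topological or homology manifold with or without boundary. We also characterize the orbit spaces of arbitrary compact linear groups that are rational homology manifolds.

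\smallskip
\textbf{Key words:} Lie group, orbit space, homology manifold, factorization map.
\end{abstract}

\section{Introduction}

Let $V$ be a Euclidean space and $G\subset\Or(V)$ a compact group with Lie algebra $\g$. Put $d=\dim V/G$. We ask when $V/G$ is a manifold, possibly with boundary, and more generally when it is homeomorphic to the orbit space of a finite linear group.

As in \cite{L2}, we call $V/G$ a \emph{homology manifold with boundary} if its local integral homology groups vanish in degrees other than $d$ and are $0$ or $\Z$ in degree $d$. The boundary may be empty. A product of linear groups always acts on the orthogonal sum of their spaces, and $E$ is the identity operator.

\begin{df}
An orthogonal operator $g$ is a \emph{reflection} if $\rk(E-g)=1$ and a \emph{pseudoreflection} if $\rk(E-g)=2$. The \emph{Poincar\'e group} is the binary icosahedral group acting on $\mathbb H$ by left multiplication. A \emph{factorization map} of $G$ is a proper \emph{polynomial} map of $V$ onto a vector space whose fibres are the $G$-orbits.
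\end{df}

The finite case was settled by Mikhailova \cite{Mi} and Lange \cite{L1,L2}.

\begin{theorem}\label{finite}
Let $\Gamma\subset\Or(W)$ be finite. Then $W/\Gamma$ is a homology manifold with boundary if and only if $\Gamma$ is the product of $k\ge0$ Poincar\'e groups and a group $\Gamma_0\subset\Or(W_0)$ generated by reflections and pseudoreflections. If $k=1$ and $W_0/\Gamma_0$ is a point or a half-line, then $W/\Gamma$ is not a topological manifold with boundary. Otherwise it is homeomorphic to a closed half-space or to a vector space, according as $\Gamma$ contains a reflection or not.
\end{theorem}

\begin{proof}See \cite[Theorem A and \S4]{L2}.\end{proof}

Except in Theorem \ref{rational} and \S\ref{general}, the group $T=G^0$ will be a torus. Let $P\subset\g^*\cong\g$ be the set of weights of the irreducible summands of the real $T$-module $V$, taken up to sign and with multiplicities. Put $V_0=V^T$, and let $V_Q$ be the sum of the isotypic components with weights in $Q\subset P$. The set $P$ is \emph{$q$-stable} if deleting at most $q$ weights never reduces its span. The \emph{components} of $P$ are the parts of the finest partition of $P\setminus\{0\}$ into subsets with linearly independent spans. Finally, put
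\[
\om(g)=\rk(E-g)-\rk(E-\Ad(g)).
\]

These notions are due to Styrt \cite{S1,S2}, who reduced the problem for manifolds without boundary to the case of $2$-stable $P$. In that case he proved that $V/G$ can be a homology manifold only if $G$ is a product of a finite group and groups with a single component, and he characterized the latter factors \cite[Theorems 1.3--1.5]{S2}. His criterion involves all finite stabilizers if the factor has dimension greater than one. In dimension one it applies after the complex reflections have been divided out. For connected $G$, manifolds with boundary were treated by Ayzenberg and Gorchakov \cite{AG}. A polynomial factorization map for $\Or_2$ acting with weights $1,1,n$ was found in \cite{S3}, and semialgebraic ones for some further groups in \cite{S4}.

\begin{df}
The \emph{excess} of a component $Q$ is $|Q|-\dim\langle Q\rangle$. A \emph{conjugation} of $Q$ is an element $g\in G$ such that $\Ad(g)\la=-\la$ for all $\la\in Q$, the operator $g^2$ is trivial on $V_Q$, and $g$ preserves every $T$-orbit in $V_Q^\perp$.
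\end{df}

Our main result needs no assumption on the weights.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item[\rm1)] every point of $V/G$ has a neighbourhood homeomorphic to an open subset of the orbit space of a finite linear group;
\item[\rm2)] there are a finite group $\Gamma\subset\Or(W)$ and a polynomial map $V\to W$ inducing a homeomorphism $V/G\to W/\Gamma$;
\item[\rm3)] every component of $P$ has excess at most $2$, and every component of excess $2$ has a conjugation.
\end{enumerate}
\end{theorem}

\begin{df}
An element $g\in G$ is \emph{elementary} if $\om(g)\le2$. A circle subgroup is \emph{elementary} if its fixed subspace has codimension at most $4$. The group $G$ is \emph{elementarily generated} if it is generated by its elementary elements and elementary circles.
\end{df}

With this definition Theorem \ref{finite} extends to all groups under consideration.

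\begin{theorem}\label{manifold}
The space $V/G$ is a homology manifold with boundary if and only if $G$ is the product of $k\ge0$ Poincar\'e groups and an elementarily generated group $G_0\subset\Or(U_0)$. If $k=1$ and $U_0/G_0$ is a point or a half-line, then $V/G$ is not a topological manifold with boundary. Otherwise it is homeomorphic to $\R^d$ or to a closed half-space. The first case occurs exactly when $P$ is $1$-stable and $\om$ does not take the value $1$.
\end{theorem}

Thus the conditions on weights, stabilizers and reducibility in \cite[Theorems 1.4 and 1.5]{S2} all follow from generation. For the groups of those two theorems, and in particular for $\Or_2$ with any three nonzero weights, we also get a stronger conclusion.

\begin{cor}\label{poly}
If $P$ is $2$-stable, $V_0=0$ and $V/G$ is a homology manifold, then $G$ has a polynomial factorization map onto $\R^d$.
\end{cor}

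We do not decide whether every finite group generated by pseudoreflections has a factorization map. Nor do we extend Theorems \ref{main} and \ref{manifold} to noncommutative $G^0$. With rational coefficients, however, commutativity can be dropped. For $v\in V$ put $N_v=(\g v)^\perp$, let $M_v$ be the orthogonal complement of $N_v^{G_v}$ in $N_v$, and let $L_v$ be the image of $G_v$ in $\Or(M_v)$.

\begin{theorem}\label{rational}
Let $G\subset\Or(V)$ be any compact group. Then $V/G$ is a rational homology manifold (without boundary) if and only if the following conditions hold:
\begin{enumerate}
\item[\rm(i)] $V/G$ has no strata of codimension $1$, and its principal stratum is orientable;
\item[\rm(ii)] whenever $L_v$ is infinite and acts on $M_v\setminus\{0\}$ with finite stabilizers, $\dim M_v/L_v$ equals $3$ if $L_v^0$ is central in $L_v$, and equals $5$ otherwise.
\end{enumerate}
\end{theorem}

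For example, let $G$ be generated by the unit scalars on $\C^3$ and $z\mapsto(\bar z_1,-\bar z_3,\bar z_2)$. Then $V/G$ is a rational homology manifold. But $G$ has no antilinear involution, so $V/G$ is not homeomorphic to the orbit space of a finite linear group.

\section{Notation and auxiliary facts}

We write $\T$ for the unit circle and $S(V)$ for the unit sphere of $V$. For slices and invariant tubular neighbourhoods see \cite[Chapters II and VI]{Br}.

\subsection{Weights}

Write $V_0^\perp=\C^n$, so that $T\subset\T^n$ acts on the $i$-th coordinate line with weight $\la_i$. Let $b_1,\dots,b_n$ be the images of the standard basis in $(\operatorname{Lie}\T^n)/\g$. The linear relations between them are precisely $\sum\la_i(\xi)b_i=0$ with $\xi\in\g$. This is Gale duality, and we use its standard properties:
\begin{itemize}
\item $P$ is $q$-stable if and only if any $q$ or fewer of the $b_i$ are independent;
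\item the components of excess $0$ are the single weights $\la_i$ with $b_i=0$;
\item the other components correspond to the components of the set of nonzero $b_i$, and the excess is the dimension of the span of the corresponding $b_i$.
\end{itemize}
The torus $T$ is a product of tori $T_Q\subset\Or(V_Q)$, one for each component.

The next lemma is taken from \cite[\S3.3]{S2}.

\begin{lemma}\label{rank}
Let $g\in\Or(V)$ normalize $T$. Put $A=\Ad(g)$, $r=\rk(E-A)$ and $D=\{\la\in P:A\la\ne\la\}$. Then $\rk(E-g)\ge|D|$, with equality only if $g^2=E$ and $g$ is trivial on $V_D^\perp$. If $P$ is $q$-stable and $A\ne E$, then $|D|\ge r+q$, and so $\om(g)\ge q$.
\end{lemma}

\begin{proof}
The operator $g$ permutes the weight spaces of $V_D\otimes\C$ in cycles of length at least two. Hence $\dim V_D^g\le\frac12\dim V_D=|D|$, with equality only if $g^2$ is trivial on $V_D$. The vectors $(E-A)\la$, $\la\in D$, form a $q$-stable set with $r$-dimensional span.
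\end{proof}

\begin{cor}\label{pure}
Let $P$ be $1$-stable and let $g\in\Or(V)$ normalize $T$. If $\om(g)\le0$, then $g=E$. If $g$ preserves all $T$-orbits, then $g\in T$.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{rank}. In the second we may assume that $g$ fixes a vector $v$ with trivial $T$-stabilizer. Then $g$ is trivial on $N_v$, so $\om(g)=0$.
\end{proof}

Consequently, for $1$-stable $P$, a conjugation of $Q$ becomes trivial on $V_Q^\perp$ after multiplication by an element of $T$. We call such conjugations \emph{pure}. On them $\om$ equals the excess of $Q$. If $\sigma$ is a pure conjugation, so is every element of $T_Q\sigma$.

\begin{lemma}\label{four}
Suppose that distinct reflections $A,A'$ of a Euclidean plane induce transpositions of a set of four lines through $0$. Then these transpositions are equal or disjoint, and $-E\in\langle A,A'\rangle$.
\end{lemma}

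\begin{proof}
If $A$ and $A'$ preserve a common line, then $A'=-A$. Otherwise the transpositions are disjoint. Then the rotation $AA'$ moves the four lines and its square preserves them, so $(AA')^2=-E$.
\end{proof}

\subsection{Factorization maps}

As in \cite{Mi,L1,S1}, we shall divide by normal subgroups and linearize the remaining action.

\begin{lemma}\label{lift}
Let $H\lhd G$ be a closed subgroup which is finite or has $1$-stable weights. Let $F\colon V\to V'$ be a factorization map of $H$, equivariant with respect to $\rho\colon G\to\Or(V')$. Then $\ker\rho=H$ and $\om(\rho(g))\le\om(g)$ for all $g\in G$. If $\rk(E-\rho(g))=j\le2$, then $\om(\gamma)\le j$ for some $\gamma\in gH$.
\end{lemma}

\begin{proof}
Put $\om_H(g)=\rk(E-g)-\rk(E-\Ad(g)|_\h)$. The fibres of $F|_{V^g}$ have dimension at most $\dim\h^g$, and $\dim V'=\dim V-\dim\h$. Hence $\rk(E-\rho(g))\le\om_H(g)$.

By $1$-stability, an $s$-dimensional subtorus of $H$ with $s\ge1$ fixes a subspace of codimension at least $2s+2$. So the vectors with infinite $H$-stabilizer have an image of codimension at least $3$ in $V'$. If $j\le2$, we may therefore change $g$ within $gH$ so that it fixes a vector $v$ with $H_v$ finite. Near $F(v)$, the fixed set of $\rho(g)$ is the image of the union of the fixed subspaces of the elements $\gamma\in H_vg$ in the slice $(\h v)^\perp$. These subspaces have codimensions $\om_H(\gamma)$. Thus $\om(\gamma)\le\om_H(\gamma)=j$ for some $\gamma$.

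For $j=0$, Corollary \ref{pure} applied to $H^0$ gives $\gamma=E$. So $\ker\rho=H$, and then $\om(g)-\om(\rho(g))=\om_H(g)-\rk(E-\rho(g))\ge0$.
\end{proof}

To keep track of Poincar\'e groups, we call a representation \emph{tame} if it is a direct sum of representations each of which has an integer-valued character or an image isomorphic to a subgroup of $\Or_3$.

\subsection{Regular maps}

Let a compact Lie group $N$ act smoothly with finite stabilizers and with an orbit space of dimension $l$. Call a point \emph{ordinary} if its stabilizer is trivial, or has order two and acts on a slice $\R^{l-2}\times\C$ by $(x,z)\mapsto(x,-z)$. Let $f$ be a smooth invariant map to an $l$-manifold, and let $J$ be its Jacobian on the slice. We call $f$ \emph{regular} at an ordinary point if $J\ne0$ in the first case, and if $|J|\ge c|z|^2$ near the origin, with $c>0$, in the second.

\begin{lemma}\label{regular}
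Regularity on a compact set is a $C^2$-open condition on invariant maps. A regular map induces a local homeomorphism of the orbit space.
\end{lemma}

\begin{proof}
Only points of the second kind need attention. Since $f$ is even in $z$, two columns of its Jacobi matrix vanish for $z=0$. So $J$ is a quadratic form in $z$ whose coefficients depend continuously on $(x,z)$ and on $f\in C^2$. Regularity says that this form is definite at the origin, which is an open condition.

If $f$ is regular, then $\partial_xf$ has rank $l-2$. After changes of coordinates, $f=(x,\varphi(x,z))$ with $\varphi(x,0)=0$. In terms of $w=z^2$, the quadratic part of $\varphi(0,\cdot)$ is $Aw+|w|a$ with $A$ real linear. Near the origin, for $w\neq0$, the derivative $\partial_w\varphi$ is close to $A+a\langle u,\cdot\rangle$, where $u=w/|w|$. The determinant of this operator is affine in $u$ and has no zeros on the unit circle, hence none on the unit disc. So the derivatives $\partial_w\varphi$ lie in a convex set of invertible operators. Integration along segments shows that $f$ is locally injective as a function of $(x,w)$. Now apply invariance of domain.
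\end{proof}

\begin{lemma}\label{approx}
Let $N\lhd L\subset\Or(V)$ be compact groups with $L/N$ finite and $-E\in L$. Suppose that $N$ acts on $S(V)$ with finite stabilizers. Let $W$ be an orthogonal $L/N$-module with $\dim W=\dim V/N\ge4$. Let $h\colon S(V)\to S(W)$ be a smooth equivariant map, regular outside finitely many $N$-orbits. Suppose that near each of these, in a slice and a suitable chart of $S(W)$, the components of $h$ are homogeneous polynomials.

Then $N$ has an $L$-equivariant factorization map $F\colon V\to W$ of the form
\[
F(tv)=D_{t\mu(v)}h'(v)\qquad(t\ge0,\ v\in S(V)).
\]
Here $\mu$ is smooth and positive, $h'\colon S(V)\to S(W)$ is as $C^2$-close to $h$ as we please, and, for some $k\ge1$, $D_t$ acts as $t^{2k}$ and $t^{2k+1}$ on the eigenspaces $W_+$ and $W_-$ of the element $-E\in L$.
\end{lemma}

\begin{proof}
Fix $r\ge2$ greater than the degrees of the given homogeneous polynomials. Equivariant polynomial maps are $C^r$-dense among smooth equivariant maps $S(V)\to W$. They remain dense after finitely many continuous linear conditions are imposed. So there is such a polynomial map $p$, $C^r$-close to $h$, with the same $r$-jets on the exceptional orbits. Its $W_+$-part is even and its $W_-$-part is odd. Multiplying homogeneous terms by powers of $|v|^2$, we obtain a polynomial map $F$ with $F=p$ on $S(V)$ and $F(tv)=D_tF(v)$.

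Let $\pi_k\colon W\setminus\{0\}\to S(W)$ be the retraction along the orbits of $D_t$, and put $h'=\pi_kp$. These are the orbits of the flow $\diag(e^\tau,e^{(1+1/(2k))\tau})$, so all $\pi_k$ lie in one compact smooth family. Hence $h'$ is $C^r$-close to $h$ whatever $k$ is, and it has the same jets on the exceptional orbits.

Near an exceptional orbit let $h_j$ have degree $k_j$. The maps $y\mapsto(t^{-k_j}h'_j(ty))_j$, $0<t\le1$, are uniformly $C^2$-close to $h$ near a fixed small sphere of the slice. Lemma \ref{regular} now shows that $h'$ is regular outside the exceptional orbits.

Thus $h'$ induces a map $X=S(V)/N\to S(W)$ which is a local homeomorphism outside a finite set $B$. The set $B'=h'^{-1}(h'(B))$ is closed and discrete outside $B$, so it is countable and $X\setminus B'$ is connected and dense. The latter space covers the simply connected space $S(W)\setminus h'(B)$, and so maps onto it homeomorphically. Each remaining fibre is the intersection of the closures of the preimages of small punctured balls. It is therefore connected, and hence a point. So $X\to S(W)$ is a homeomorphism and $F$ is a factorization map.
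\end{proof}

\section{Proofs of the results}

Throughout this section, 1), 2) and 3) are the conditions of Theorem \ref{main}.

\subsection{Reduction to a 2-stable set of weights}

\begin{lemma}\label{stepone}
There are a group $G'\subset\Or(V')$ with $1$-stable weights and a polynomial map inducing a homeomorphism $V/G\to V'/G'$. The group $G$ satisfies \textup{3)}, or is a product as in Theorem \ref{manifold}, if and only if the same is true of $G'$. If $P$ is not $1$-stable, then $G'$ contains a reflection.
\end{lemma}

\begin{proof}
Write $V=V_1\oplus\C^l$, where $\C^l$ corresponds to the components of excess $0$. Then $\T^l\subset G\subset\Or(V_1)\times(\Or_2\wr S_l)$. Let $\bar G$ be the image of $G$ in $\Or(V_1)\times S_l$, and let $G'$ be the preimage of $\bar G$ in $\Or(V_1)\times(\Or_1\wr S_l)$. The required map is $(v,z)\mapsto(v,|z_1|^2,\dots,|z_l|^2)$. For both groups, condition 3) is the same condition on $\bar G$.

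The kernels of $G\to\bar G$ and $G'\to\bar G$ are generated by elementary circles and elements with $\om\le1$. If $s\in S_l$ has $c$ cycles, then in both groups the minimum of $\om$ on the preimage of $(g_1,s)\in\bar G$ is $\om(g_1)+l-c$. The elementary circles of both groups generate the same subgroup of $\bar G$. So $G$ is elementarily generated if and only if $G'$ is.

A Poincar\'e factor of $G$ is also one of $G'$. A Poincar\'e factor $\Pi$ of $G'$ is perfect and commutes with the sign changes, so it is trivial on $\R^l$. Its preimage in $G$ lies in $\Pi\times\Or_2^l$. Taking commutators and using $\T^l\subset G$, we get $\Pi\subset G$, so $\Pi$ is a factor of $G$.
\end{proof}

The next construction is that of \cite[\S8]{S1}.

\begin{lemma}\label{steptwo}
Let $P$ be $1$-stable. The torus $H\lhd G$ generated by the elementary circles has a $G$-equivariant factorization map $V\to V'$. The group $G'=G/H\subset\Or(V')$ has $2$-stable weights. Its components correspond to the components of $P$ of excess at least $2$, with the same excess, and $g$ is a conjugation of such a component if and only if $gH$ is.
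\end{lemma}

\begin{proof}
Divide the indices into classes $C$ of proportional vectors $b_i$. Then $H$ is the product, over the classes with $|C|\ge2$, of subtori $H_C\subset\T^C$ of codimension one. After conjugating some coordinates, $H_C$ is the kernel of a monomial $z^a=\prod_{i\in C}z_i^{a_i}$ with all $a_i>0$. The map
\begin{equation}\label{series}
\C^C\to\C\oplus\R^C/\R(1,\dots,1),\qquad z\mapsto\bigl(z^a,(|z_i|^2)_{i\in C}\bigr),
\end{equation}
is a factorization map of $H_C$, since $|z^a|$ increases from $0$ to $\infty$ when all $|z_i|^2$ grow at the same rate from the boundary of the orthant. On the rest of $V$ take the identity.

Let $|C|\ge2$. If $\la_j=\pm\la_i$ for some $i\in C$ and $j\ne i$, then some linear function is nonzero on $b_i$ and $b_j$ only. So $C=\{i,j\}$ is a component, and \eqref{series} is the Hopf map, given by all traceless invariant quadratic forms. Otherwise the coordinate lines of $C$ are isotypic components. In either case $G$ preserves the span of the coordinates of our map, which gives equivariance.

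Components of excess $1$ turn into zero weights. In the others each class of proportional $b_i$ is replaced by a single vector. This proves the claims on weights.

The image of a conjugation is clearly a conjugation. Conversely, let $gH$ be a conjugation of the component corresponding to $Q$. Then $g$ preserves the $T$-orbits in $V_Q^\perp$. For a class $C\subset Q$ with $|C|\ge2$, it is trivial on the second summand in \eqref{series} and antilinear on the first. So it preserves each coordinate line of $C$ and acts there as an antilinear involution. On the remaining lines of $Q$ it acts as $gH$ does.
\end{proof}

\subsection{Necessary conditions}

The bound on the excess is obtained from one-dimensional stabilizers, as in \cite[\S3.1]{S2}.

\begin{prop}\label{necessary}
If $V/G$ satisfies \textup{1)} or is a homology manifold with boundary, then \textup{3)} holds.
\end{prop}

\begin{proof}
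We may assume that $P$ is $2$-stable. Under either hypothesis the local rational homology of $V/G$ vanishes in degrees below $d$.

Let $\{b_i\}_{i\in C}$ be a minimal dependent set, so that $k=|C|\ge3$. Let $\xi\in\g$ give the relation, and put $U=\ker\xi=(\C^C)^\perp$. Choose $v\in U$ whose stabilizer has the least dimension and then the fewest components. Then $\g_v=\R\xi$, and by the slice theorem $G_v$ is trivial on $N_v\cap U$. Each $T$-orbit in $U$ meets $N_v$ at a point nearest to $v$. Hence $G_v$ preserves all $T$-orbits in $U$.

Choose the complex structure on $\C^C$ so that the weights of $\xi$ are positive, and put $L=G_v|_{\C^C}$. An element of $L$ is linear or antilinear according as it fixes or negates $\xi$. The space $X=\R^a\times\C^C/L$, with $a=\dim(N_v\cap U)$, is homeomorphic to an open subset of $V/G$. We have
\[
H^*(S^{2k-1}/L;\Q)=\bigl(\Q[e]/(e^k)\bigr)^L,\qquad\deg e=2,
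\]
where linear elements fix $e$ and antilinear ones negate it. These groups must vanish in positive degrees below $2k-2$. Hence $k=3$, and some $g_C\in G_v$ negates $\xi$.

So all minimal dependent sets are triples. Let $Q$ be a component and $\Pi$ the plane spanned by one of its dependent triples. Suppose that not all $b_i$ of $Q$ lie in $\Pi$. By indecomposability there is a dependent triple $b,c,c'$ with $b\in\Pi$ and $c,c'\notin\Pi$. Then $c$, $c'$ and two of the $b_i$ in $\Pi$ other than $b$ form a minimal dependent set of size four, a contradiction. Thus $Q$ has excess $2$, and any triple in $Q$ can serve as $C$.

\emph{Case 1: $|Q|\ge4$.} The coordinate lines of $Q$ are isotypic components. The elements of $G$ preserving all $T$-orbits in $V_Q^\perp$ therefore act on $\Pi$ by signed permutations of the $b_i$. One that acts as $-E$ is antilinear on each coordinate line, so it is a conjugation. Suppose there is none. Each $g_C$ is nontrivial on $\Pi$ and preserves the lines $\R b_i$ with $i\notin C$, so it is a reflection of $\Pi$. It preserves at least one of the three lines of $C$, and only two lines in all. Hence $|Q|=4$ and $g_C$ induces a transposition inside $C$. Varying $C$ gives two different transpositions, and Lemma \ref{four} yields a contradiction.

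\emph{Case 2: $|Q|=3$.} Here $C=Q$, and we need an antilinear involution in $L$. Suppose there is none. Antilinear elements have determinant $-1$ on $\R^6$, so their fixed spaces have odd dimension. By Lemma \ref{rank} these spaces are lines. Let $K\subset L$ be the subgroup of linear elements. Then $S^5/K\to S^5/L$ is a double covering branched over a nonempty finite set $B$.

The link of a point of $B$ is a three-dimensional space with a connected unbranched double covering. Its first integral homology is nonzero, so $X$ is not a homology manifold with boundary.

Suppose that 1) holds. Let $Z\subset X$ be the product of $\R^a$ and the cone over $B$; it has dimension $d-4$. For open $O\subset X$, let $\tilde O$ be the preimage of $O\setminus Z$ in $\R^a\times\C^3/K$. Choose a neighbourhood $O$ of the origin homeomorphic to $\R^d/\Gamma$ with $\Gamma$ finite linear, and a small ball $O_1\subset O$ about the origin. The inclusion $\tilde O_1\subset\tilde X$ is a homotopy equivalence. Also $H^2(\tilde X;\Q)=\Q$, because deleting finitely many points from the oriented $4$-orbifold $S^5/K$ does not change its second rational cohomology. Hence $H^2(\tilde O;\Q)\ne0$.

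On the other hand, the preimage of $Z$ in $\R^d$ is closed and has covering dimension at most $d-4$, since a closed finite-to-one map does not lower dimension. By Alexander duality its complement $M$ is connected and has $H_1(M)=H_2(M)=0$. The double covering $\tilde O\to O\setminus Z$ therefore becomes trivial over $M$. So $\tilde O=(M\sqcup M)/\Gamma$ and $H^2(\tilde O;\Q)=0$, a contradiction.
\end{proof}

\subsection{Monomial groups}

\begin{prop}\label{monomial}
Let $H\subset\T^n$, $n\ge3$, be a closed subgroup of codimension $2$ whose vectors $b_i$ are pairwise independent. Let $N$ be generated by $H$ and the complex conjugation $\sigma$ of $\C^n$, and let $L$ be the normalizer of $N$ in $\Or_2\wr S_n$. Then $N$ has an $L$-equivariant factorization map onto a tame module.
\end{prop}

\begin{proof}
Let $\Theta=\T^n/H$, a two-dimensional torus, and let $\Lambda\subset\Z^n$ be its character lattice. We regard $b_i$ as the $i$-th coordinate function on $\Lambda$. If $b_i(\Lambda)=d_i\Z$, then the equivariant map $(z_i)\mapsto(z_i^{d_i})$ divides by a finite subgroup of $H$. So we may assume that all $d_i=1$. Let $u^i$ generate $\ker b_i$, and put $c_u(\theta)=\operatorname{Re}u(\theta)$ for $u\in\Lambda$ and $\theta\in\Theta$.

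The group $L$ acts on $\Theta$ through a finite group of affine maps commuting with the inversion $\sigma$. Hence $\gamma\in L$ takes $c_u$ to $\pm c_{\gamma u}$, with a sign depending only on $u\bmod2\Lambda$. Number the nonzero classes of $\Lambda/2\Lambda$ by $k=1,2,3$.

\emph{Step 1. A family of spheres in $\R^3$.} We use Conway's topograph $\mathcal T$ \cite{Co}. Its edges are the bases $\{\pm u,\pm v\}$ of $\Lambda$. Such an edge joins the vertices $\{\pm u,\pm v,\pm(u+v)\}$ and $\{\pm u,\pm v,\pm(u-v)\}$. The graph $\mathcal T$ is a tree, and the edges containing a given primitive vector form a line in it.

A vertex $a$ has one vector $\pm u_k$ in each class $k$. Assign to it a map $g^a=(\pm c_{u_1},\pm c_{u_2},\pm c_{u_3})\colon\Theta\to\R^3$. Choose the signs so that adjacent vertices have two equal components and opposite signs in the third. As $\mathcal T$ is a tree, this is possible, and the choice is unique up to a common diagonal sign matrix. Extend $g^a$ linearly over the edges. By uniqueness, there is a representation $\rho$ of $L$ by signed permutation matrices with $g^{\gamma a}(\gamma\theta)=\rho(\gamma)g^a(\theta)$.

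On the edge $\{\pm u,\pm v\}$ use the arguments $\alpha,\beta$ of $u,v$ as coordinates on $\Theta$. Up to the order and signs of the components,
\[
g^a=(\cos\alpha,\ \cos\beta,\ s\cos\alpha\cos\beta-\sin\alpha\sin\beta),\qquad|s|\le1.
\]
Put $[w,g]=-\det(w,\partial_\alpha g,\partial_\beta g)$. A direct computation for $g=g^a$ gives
\begin{equation}\label{bracket}
\begin{gathered}
{[g,g]}=\sin^2\alpha+\cos^2\alpha\sin^2\beta+s\sin\alpha\cos\alpha\sin\beta\cos\beta\ge\tfrac14(\sin^2\alpha+\sin^2\beta),\\
[(0,g_2,g_3),g]=\sin^2\alpha.
\end{gathered}
\end{equation}
Passing to another edge can change only the sign of the bracket. By continuity, one choice of sign makes $[g^a,g^a]\ge0$ for all $a$, and we fix it.

Let $\delta(\theta)$ be the distance from $\theta$ to the four fixed points of $\sigma$. Below, $c$ and $C$ denote positive constants. For $g$ in a bounded set of even trigonometric polynomials of bounded degree we have $|[w,g]|\le C|w|\delta^2$, and the same bound holds for the derivative of $[w,g]$ with respect to $g$.

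\emph{Step 2. The polynomial map.} The group $L$ fixes a point $o\in\mathcal T$. Let $a_i$ be the point nearest to $o$ on the line of $u^i$. Let $\Delta=\{\eta\in\R^n_{\ge0}:\sum\eta_i=1\}$, with vertices $e_i$. Define an equivariant map $\phi\colon\Delta\to\mathcal T$ as follows. It equals $o$ if all $\eta_i\le\frac12$. For $\eta_i\ge\frac12$ it depends only on $\eta_i$ and runs smoothly from $o$ to $a_i$, pausing at both ends and at the vertices on the way.

Then $\eta\mapsto g^{\phi(\eta)}$ is a smooth equivariant map to a finite-dimensional space. Approximate it uniformly by an equivariant polynomial map $\Phi$ having the same jets of high order at all $e_i$. Thus
\[
\Phi_k(\eta)=\sum_{u\text{ in class }k}\psi_u(\eta)c_u,
\]
where the sum is finite and the $\psi_u$ are polynomials. By \eqref{bracket} we may assume that $[\Phi,\Phi]\ge c\delta^2$ on $\Delta\times\Theta$. In particular $\Phi$ vanishes nowhere. Only vectors with $|b_i(u)|\le1$ occur in $g^{a_i}$. So we may also assume that $\psi_u$ vanishes at $e_i$ to order at least $\lfloor|b_i(u)|/2\rfloor$.

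For $z$ with nonzero coordinates let $\theta\in\Theta$ be the class of $(z_i/|z_i|)$, and put
\[
x_i=|z_i|^2,\qquad y_i=\prod_{j\ne i}x_j,\qquad\Sigma=\sum_iy_i,\qquad\eta=y/\Sigma.
\]
Let $m_k$ be the product of those $|z_i|$ for which $b_i$ is odd on the class $k$. For a large integer $M$ define
\[
f_k(z)=m_k\,\Sigma^M\,\Phi_k(\eta)(\theta).
\]
The form $\Sigma^M\psi_u(y/\Sigma)$ is divisible by $x_i^{\lfloor|b_i(u)|/2\rfloor}$, because $x_i$ divides $y_j$ for all $j\ne i$. Moreover
\[
m_k\prod_ix_i^{\lfloor|b_i(u)|/2\rfloor}\,c_u(\theta)=\prod_i|z_i|^{|b_i(u)|}\,c_u(\theta)
\]
is the real part of a monomial in $z$ and $\bar z$. So $f$ is polynomial. Put
\[
F=(x\bmod\R(1,\dots,1),\ f)\colon\C^n\to\R^{n-1}\oplus\R^3.
\]
This map is $N$-invariant and $L$-equivariant, and its target is tame. Its components are homogeneous. It therefore suffices to show that it is bijective on $\C^n/N$.

\emph{Step 3. The Jacobian.} Fix $x\bmod\R(1,\dots,1)$. Then $x$ runs over a ray with direction $(1,\dots,1)$. Assume that $x_1\le x_2\le\dots\le x_n$ and take $t=x_1$ as the parameter. For $t>0$ we obtain maps $f_t\colon\Theta\to\R^3$. We have $\eta_j\le x_1/x_j$ and $\dot\eta_j=\eta_j(\sum_l\eta_l/x_l-1/x_j)$. In particular $|\dot\eta_j|\le1/x_j$. As $\sum\eta_j=1$, it follows that
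\[
|\eta-e_1|\le\frac{Cx_1}{x_2},\qquad|\dot\eta|\le\frac C{x_2}.
\]
Also $\dot\Sigma/\Sigma=\sum_i\eta_i\sum_{j\ne i}1/x_j\ge1/x_2$.

Let $\Pi_i$ be the projection of $\R^3$ onto the two coordinates on whose classes $b_i$ is odd. Up to sign, the Jacobian of $(t,\theta)\mapsto f_t(\theta)$ is $\Sigma^{3M}m_1m_2m_3$ times
\[
M\frac{\dot\Sigma}\Sigma[\Phi,\Phi]+\sum_i\frac{[\Pi_i\Phi,\Phi]}{2x_i}+[d_\eta\Phi(\dot\eta),\Phi].
\]
The first term is at least $Mc\delta^2/x_2$. The last term and the terms with $i\ge2$ are bounded in modulus by $C\delta^2/x_2$. By \eqref{bracket} with $u=u^1$, we have $[\Pi_1\Phi,\Phi]\ge0$ at $\eta=e_1$. So the term with $i=1$ is at least $-C|\eta-e_1|\delta^2/x_1\ge-C'\delta^2/x_2$. The constants depend neither on $M$ nor on the ray. Hence, for large $M$, the map $(t,\theta)\mapsto f_t(\theta)$ is regular with respect to $\sigma$, for every ray.

\emph{Step 4. Bijectivity.} The map $f_t/|f_t|$ is regular because $[\Phi,\Phi]\ge c\delta^2$. By Lemma \ref{regular} it induces a covering $\Theta/\sigma\to S^2$, hence a homeomorphism. So $f_t$ embeds $\Theta/\sigma$ as a surface $\{R(t,\nu)\nu:\nu\in S^2\}$, with $R$ continuous. By Step 3, $R$ is locally injective in $t$. It tends to infinity with $t$, so it is strictly increasing. As $t\to0$, the maps $f_t$ converge uniformly to a map $f_0$.

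If $x_2=0$ at $t=0$, then $f_0=0$, and there is a single orbit over the end of the ray because $b_1,b_2$ are independent. The surfaces with $t>0$ fill $\R^3\setminus\{0\}$ exactly once.

Otherwise the orbits over the end of the ray are parametrized by $c_{u^1}\in[-1,1]$, and $f_0=r\,c_{u^1}\nu_0$ with $r>0$ and $\nu_0\in S^2$. Hence $R(0+,\nu)=0$ for $\nu\ne\pm\nu_0$, and $R(0+,\pm\nu_0)\le r$. Choose $\theta$ with $f_0(\theta)=\pm r\nu_0$. For $s<t$ we have $R(t,f_s(\theta)/|f_s(\theta)|)>|f_s(\theta)|$, and letting $s\to0$ gives $R(t,\pm\nu_0)\ge r$. So the surfaces with $t>0$ fill the complement of the segment $f_0(\Theta)$ exactly once.
\end{proof}

\subsection{One-dimensional groups}

\begin{prop}\label{circle}
Let $N\lhd L\subset\Or_6$ be compact groups whose common identity component $T$ is a circle acting on $\C^3$ with positive weights. Suppose that $N$ contains an antilinear involution and is generated by antilinear involutions and complex reflections. Then $N$ has an $L$-equivariant factorization map onto a tame module.
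\end{prop}

We first remove the complex reflections, as in \cite[\S3]{S1}. Those in $N$ have bounded orders, so the subgroup $R$ which they generate has finitely many determinants. Thus $R\cap T$ is finite, and so is $R$. Let $I$ be the ideal of elements of $\C[z]^R$ vanishing at $0$, and choose a graded complement to $I^2$ in $I$ invariant under the semilinear action of $L$. By Chevalley's theorem it gives an equivariant factorization map $\C^3\to\C^3$ of $R$. By Lemma \ref{lift}, $N/R$ has no complex reflections.

So we assume from now on that $N$ has no complex reflections and is generated by antilinear involutions. Fix one of them, $\sigma$, and let $K$ be the subgroup of linear elements of $N$. It is generated by the products $\tau\sigma$, where $\tau$ is an antilinear involution. Hence $\sigma$ acts by inversion on $K/[K,K]$.

\begin{lemma}\label{reducible}
The group $K$ is reducible over $\C$.
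\end{lemma}

\begin{proof}
Suppose not. Then $T$ consists of all unit scalars, and no nonscalar element of $K$ has a repeated eigenvalue. So $K/T$ has odd order and is solvable. Let $A/T\subset K/T$ be a minimal normal subgroup of $N/T$. It is elementary abelian, and commutators in $A$ are scalar cube roots of unity.

If $A$ is nonabelian, then it is irreducible, the commutator form on $A/T$ is nondegenerate, and $A/T\cong\mathbb F_3^2$. The image of $N$ in $\mathrm{GL}_2(\mathbb F_3)$ has order dividing $6$. It therefore preserves a line, contrary to minimality.

So $A$ is abelian and has exactly three common eigenlines. They are permuted by $N$, and cyclically by $K$. Since $N$ is generated by antilinear involutions, each transposition is induced by one. If $\tau$ induces $(12)$ and $a=\diag(a_1,a_2,a_3)\in K$, then $a\tau a^{-1}\tau^{-1}=\diag(a_1a_2,a_1a_2,a_3^2)$ must be scalar. Thus $a_i^3=\det a$ for all $i$, and $a$ is a scalar multiple of a power of $\diag(1,\zeta,\zeta^2)$, where $\zeta=e^{2\pi i/3}$.

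Hence $K/T$ has order $9$, is abelian, and is inverted by $\sigma$. So $\sigma$ commutes with all commutators of $K$. These are scalar cube roots of unity and $\sigma$ is antilinear, so they are trivial. Then $K$ is abelian, a contradiction.
\end{proof}

In the next proof we use the theorem that smooth actions of finite groups on $S^3$ and on the closed $3$-ball are smoothly conjugate to orthogonal actions \cite{DL}. Lange \cite{L1} applies it in a similar way to finite subgroups of $\Or_4$. A ball with an action smoothly conjugate to an orthogonal one is called \emph{linear}.

\begin{lemma}\label{split}
Proposition \ref{circle} holds if $L$ preserves a decomposition $\C\oplus\C^2$ and $T$ acts on $\C^2$ by scalars.
\end{lemma}

\begin{proof}
Adjoin to $L$ the central elements $(\pm1,\pm E)$. Put $X=S^5/N$ and $\Gamma=L/N$. We shall construct a map $h$ as in Lemma \ref{approx}.

\emph{Step 1. The action.} As there are no complex reflections, $K$ is faithful on $\C^2$. So $\mathcal L=(\C\times S^3)/T$ is a Euclidean plane bundle over $S^2$, and $S^5/T=\mathcal L\cup\{\infty\}$, where $\infty$ is the class of $(1,0)$. The finite group $N/T$ acts faithfully on $S^2$ as a reflection group. Its chamber $\Delta$ is a hemisphere, a lune or a triangle, and we regard $\Delta$ as part of $X$ through the zero section.

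A nontrivial element of $K$ fixes no vector $(z_0,v)$ with $z_0\ne0$ and $v\ne0$. So all points are ordinary, except possibly $\infty$ and the corners of $\Delta$. Mark $\infty$, and mark a finite $\Gamma$-invariant subset of $\partial\Delta$ with at least two points which contains the corners. For a marked point $p$ choose a preimage in $S^5$. Let $N(p)\lhd L(p)$ be its stabilizers and $V(p)\cong\R^4$ the slice.

For $p\in\partial\Delta$, the slice is the sum of a tangent plane of $S^2$ and a fibre of $\mathcal L$. The group $N(p)$ is dihedral, possibly of order two. Its rotations act freely on the unit circles of both planes, and its other elements reflect both planes. So $(S^1\times D^2)/N(p)$ is a solid cylinder with its two end discs folded, that is, a $3$-ball. The same holds for $(D^2\times S^1)/N(p)$. Hence $S(V(p))/N(p)$ is a $3$-sphere.

\emph{Step 2. A smooth structure.} Away from the marked points, choose an invariant tubular neighbourhood of the set of points with stabilizer of order two, and use $(x,z^2)$ as coordinates on $X$. This is the usual smoothing of the base of a branched double covering. It does not depend on the choice up to equivariant diffeomorphism, and it makes the quotient map regular. Near each marked point $p$, choose the tubular neighbourhood invariant under dilations of $V(p)$ and under $\pm L(p)$.

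For $p\in\partial\Delta$, linearize the action of $\pm L(p)$ on the $3$-sphere $S(V(p))/N(p)$. This gives a regular equivariant map $h_p\colon S(V(p))\to S^3$. The map $ty\mapsto th_p(y)$ defines a chart of $X$ at $p$. Now $X\setminus\{\infty\}$ is a smooth $\Gamma$-manifold.

\emph{Step 3. The image $X_1\subset X$ of the unit disc bundle is a linear $4$-ball.} Decompose $S^2$ invariantly into handles. The $2$-handles are small discs about the preimages of the marked points. The $1$-handles are thin strips along the remaining arcs of the mirrors, with cores crossing the mirrors. What is left of each chamber is a $0$-handle. The bundle $\mathcal L$ is equivariantly trivial over each handle, so we get a handle decomposition of the disc bundle. We take the tubular neighbourhood of Step 2 compatible with the faces of the handles, and round corners as usual.

In $X_1$ the $0$-handles give a single linear ball in a module $\R^2\oplus\R^2$. Each other handle gives a $4$-ball $B$, linear for its stabilizer in $\Gamma$, which is attached along an invariant $3$-ball $B'\subset\partial B$. For a $1$-handle this holds because its stabilizer in $N/T$ is generated by an involution $(x,z)\mapsto(x,-z)$ exchanging the two attaching balls. For a $2$-handle it follows from Steps 1 and 2.

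The action on $B'$ is linear, so $B'$ is an invariant tubular neighbourhood of a fixed point of $\partial B$. By the uniqueness of such neighbourhoods we may take $B'$ to be a hemisphere. Attaching $B$ then amounts to attaching a collar along $B'$, which does not change the equivariant diffeomorphism type. This proves the claim.

\emph{Step 4. The map $h$.} The closure of $X\setminus X_1$ is the cone over $\partial X_1=S(V(\infty))/N(\infty)$. Step 3 gives a regular equivariant map $h_\infty\colon S(V(\infty))\to S^3$. Note that $L(\infty)$ already contains $(1,-E)$, which acts as $-E$ on $V(\infty)$. Using $h_\infty$ for a chart at $\infty$, we identify $X$ with the unit sphere of the tame module $W=\R^2\oplus\R^2\oplus\R$.

The resulting equivariant map $h\colon S^5\to S(W)$ is smooth and regular outside the marked orbits. After rescaling slices and charts, at each marked point it has the form $ty\mapsto th_p(y)$ for $0\le t\le2$. It remains to modify it there.

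Apply Lemma \ref{approx} to $N(p)\lhd\pm L(p)$ and $h_p$, with no exceptional orbits. We get a polynomial map $F_p(ty)=D_{t\mu(y)}h'(y)$ with $h'$ close to $h_p$. Normalized convex combinations give a smooth family of regular equivariant maps $h^t$, equal to $h'$ for small $t$ and to $h_p$ for $t\ge1$. Put $\Psi(ty)=th^t(y)$.

Let $\Phi_1$ be an equivariant radial diffeomorphism of $V(p)\setminus\{0\}$ which is $ty\mapsto t\mu(y)y$ near $0$ and the identity for $t\ge1$. Let $\Phi_2$ be the diffeomorphism
\[
t(w_+,w_-)\mapsto(a_+(t)w_+,a_-(t)w_-),\qquad(w_+,w_-)\in S^3,
\]
of $\R^4\setminus\{0\}$. Here $a_+$ and $a_-$ have positive derivatives, equal $t^{2k}$ and $t^{2k+1}$ near $0$, and equal $t$ for $t\ge1$. The map $\Phi_2\Psi\Phi_1$ is regular away from $0$. It equals $F_p$ near $0$ and $h$ for $t\ge1$. Make this replacement equivariantly at all marked points, and apply Lemma \ref{approx} to the new map $h$.
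\end{proof}

\begin{proof}[Proof of Proposition \ref{circle}]
The group $L$ permutes the complex isotypic components of $K$. If their dimensions are $1$ and $2$, apply Lemma \ref{split}. Otherwise $K$ is abelian, by Lemma \ref{reducible}. Then $\sigma$ inverts $K$ and so preserves each isotypic component. If there are three of them, apply Proposition \ref{monomial}.

If there is only one, then $K=T$ consists of scalars and $L\subset N\cdot\Or_3$. The matrix $\operatorname{Re}(z\bar z^{\,t})$ identifies $\C^3/N$ with the boundary of the cone of positive semidefinite $3\times3$ matrices. Its traceless part is the required map. This last case is the Kuiper--Massey theorem \cite{Ku,Ma}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{linear}
Let $P$ be $1$-stable and let \textup{3)} hold. Then there are a subgroup $N\lhd G$ containing $T$ and a $G$-equivariant factorization map of $N$ of the form
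\[
\mathrm{id}\oplus\bigoplus_QF_Q\colon V_0\oplus\bigoplus_QV_Q\to W=V_0\oplus\bigoplus_QW_Q.
\]
Each $W_Q$ is a tame module for the stabilizer of $Q$. The group $N$ is generated by elementary circles and elements with $\om=2$.
\end{prop}

\begin{proof}
First let $P$ be $2$-stable, so that all components have excess $2$. Let $N_Q\subset\Or(V_Q)$ be generated by the pure conjugations of $Q$ and by the complex reflections in $G\cap\Or(V_Q)$, that is, the pseudoreflections commuting with $T$. It contains $T_Q$ and is normalized by the stabilizer of $Q$. Apply Proposition \ref{monomial} if $|Q|\ge4$ and Proposition \ref{circle} if $|Q|=3$. Do this for one component in each $G$-orbit, transport the maps by $G$, and put $N=\prod N_Q$.

In general, compose with the map of Lemma \ref{steptwo} and take the preimage of $N$. The additional summands coming from \eqref{series} are tame. The torus $T$ lies in the subgroup generated by the elementary circles and the pure conjugations of the components of excess $2$. Conjugations lift to conjugations, which are pure modulo $T$. By Lemma \ref{lift}, complex reflections lift to elements with $\om=2$.
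\end{proof}

Lemma \ref{stepone} and Proposition \ref{linear} give 3)$\Rightarrow$2), with $\Gamma=G/N$ in the $1$-stable case. The implication 2)$\Rightarrow$1) is trivial, and 1)$\Rightarrow$3) is Proposition \ref{necessary}. Theorem \ref{main} is proved.

\subsection{Elementarily generated groups}

Let $P$ be $2$-stable. We recall the description of the elementary elements $g$ from \cite[\S3.3]{S2}, in the notation of Lemma \ref{rank}. If $A=E$, then $\rk(E-g)\le2$. Such a $g$ has finite order, since no circle in $G$ fixes a subspace of codimension two.

If $A\ne E$, then $g^2=E$, the element $g$ is trivial on $V_D^\perp$, and $|D|=r+2$. By $2$-stability, any $r$ of the vectors $(E-A)\la$, $\la\in D$, are independent. There are two possibilities.
\begin{itemize}
\item $A\la=-\la$ for all $\la\in D$. Then $D$ is a component of excess $2$, and $g$ is a pure conjugation of it.
\item $A\la\ne\pm\la$ for some $\la$. Since $(E-A)A\la=-(E-A)\la$, we get $r=1$. Then $D=\{\la,A\la,\mu\}$ consists of three pairwise independent vectors in a plane, and $A$ is the reflection along $\mu$. We call $g$ an \emph{exchange} with root $\mu$.
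\end{itemize}

\begin{prop}\label{generated}
If $P$ is $2$-stable and $G$ is generated by elementary elements, then \textup{3)} holds.
\end{prop}

\begin{proof}
The subspaces $(E-\Ad(g))\g$, with $g$ elementary, span the Lie algebra of a normal subtorus $T'$. The group $T/T'$ is central of finite index $j$ in $G/T'$. So the transfer $x\mapsto x^j$ is a homomorphism of $G/T'$ onto $T/T'$. As $G$ is generated by elements of finite order, $T/T'$ is a torsion group. Thus $T'=T$.

Let $Q$ be a component. If $Q=D$ for an element of the first kind above, we are done. Otherwise $\langle Q\rangle$ is spanned by roots of exchanges with $D\subset Q$. Take one such exchange $g$. The vector $\la+A\la$ is nonzero and orthogonal to $\mu$. Choose another such exchange $g'$ whose root $\mu'$ is not orthogonal to this vector.

The set $D'$ of $g'$ consists of the weights not orthogonal to $\mu'$, so it contains at least two elements of $D$. Hence $D$ and $D'$ both span the plane $\langle\mu,\mu'\rangle$, and all other weights are orthogonal to that plane. So $Q=D\cup D'$. By $2$-stability, $Q$ consists of four pairwise independent weights and has excess $2$. Lemma \ref{four} gives an element of $\langle g,g'\rangle$ negating all of them. It is a conjugation of $Q$.
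\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
By Lemma \ref{stepone} we may assume that $P$ is $1$-stable.

Suppose that $G$ is a product of the stated form. By Lemmas \ref{steptwo} and \ref{lift} and Proposition \ref{generated}, the factor $G_0$ satisfies 3). Proposition \ref{linear} gives $U_0/G_0\cong W_0/\Gamma_0$ with $\Gamma_0=G_0/N$. By Lemma \ref{lift}, $\Gamma_0$ is generated by reflections and pseudoreflections. The character $(-1)^{\om(g)}=\det g\det\Ad(g)$ is trivial on $N$. So the same lemma shows that $\Gamma_0$ contains a reflection exactly when $\om$ takes the value $1$. All assertions about $V/G$ now follow from Theorem \ref{finite}.

Conversely, let $V/G$ be a homology manifold with boundary. By Propositions \ref{necessary} and \ref{linear}, $V/G\cong W/\Gamma$ with $\Gamma=G/N$. Decompose $\Gamma$ as in Theorem \ref{finite}, and let $\Pi$ be a Poincar\'e factor. It is perfect, its fixed space has codimension $4$, and $\dim W_Q\ge3$. Hence it preserves each $W_Q$. Any submodule of $W$ on which $\Pi$ acts nontrivially is the sum of $\mathbb H$ and a trivial module. Its character is irrational on elements of order $5$, and $\Pi$ does not embed in $\Or_3$. So $\Pi$ is trivial on the tame modules $W_Q$, that is, $\Pi\subset\Or(V_0)$.

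By Lemma \ref{lift} applied to $G|_{V_0^\perp}$, every element of the preimage of $\Pi$ acts on $V_0^\perp$ as an element of $N$. Thus $\Pi$ is itself a subgroup of $G$. So $G$ is the product of these Poincar\'e groups and the preimage $G_0$ of $\Gamma_0$. By Lemma \ref{lift} and Proposition \ref{linear}, $G_0$ is elementarily generated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
There are no Poincar\'e factors and no elementary circles, so $G$ is generated by elementary elements. All of them except the exchanges lie in the group $N$ constructed in Proposition \ref{linear}. In a component $Q$ any $|Q|-2$ weights are independent, so exchanges occur only if $|Q|=4$. In that case an element of $G\cap\Or(V_Q)$ preserving each coordinate line is a pure conjugation or a product of two, and so lies in $N$. By Lemma \ref{four}, $G/N$ is therefore generated by commuting involutions $s$ with $\rk(E-s)\le2$.

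All nontrivial elements of $G$ have $\om\ge2$. So by Lemma \ref{lift} these involutions are pseudoreflections. For one of them, $(x,z)\mapsto(x,-z)$, the map $(x,z)\mapsto(x,z^2)$ is an equivariant factorization map. We compose with it and repeat the argument until the remaining group is trivial.
\end{proof}

\subsection{Arbitrary compact groups}\label{general}

In this subsection cohomology has rational coefficients. The induction in the next proof is the one used by Hughes and Swartz \cite{HS} to compute the homology of $S(V)/T$.

\begin{lemma}\label{cup}
Let $T\subset\Or(V)$ be a torus. If two classes of positive degree in $H^*(S(V)/T)$ have a nonzero product, then $\dim T=1$ and $V^T=0$.
\end{lemma}

\begin{proof}
If $V^T\ne0$, then $S(V)/T$ is a suspension and products vanish. So let $V=\C^n$ and $T\subset\T^n$. The map $(z_i)\mapsto(z_i^2)$ induces a proper self-map of $\C^n/T$. We claim that, for every subtorus $T\subset\T^n$ of dimension $r$, all its eigenvalues on $H^j_c(\C^n/T)$ equal $2^{(j-r)/2}$.

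Use induction on $n$. If $\la_n=0$, the orbit space splits off a factor $\C$. If $b_n=0$, it splits off a half-line and $H_c^*=0$. Otherwise the closed subset $z_n=0$ is the quotient of $\C^{n-1}$ by a torus of dimension $r$. Its complement is $\R_{>0}\times\C^{n-1}/\ker\la_n$. Replacing $\ker\la_n$ by its identity component, of dimension $r-1$, does not change the cohomology. The long exact sequence proves the claim.

So the induced self-map of $S(V)/T$ has the single eigenvalue $2^{(j+1-r)/2}$ on $H^j$ for $j>0$. This is compatible with a nonzero product only if $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Let $L=L_v$ be as in (ii), and put $Y=S(M_v)/L$. The group $L$ has rank one, since a torus of higher rank has infinite stabilizers. As the stabilizers are finite, $H^j(Y)=H^j(BL)$ for $j\le\dim Y$. The ring $H^*(BL)$ is polynomial on one generator, of degree $2$ if $L^0$ is central and of degree $4$ otherwise. So (ii) says precisely that each such $Y$ has the cohomology of a sphere of its own dimension. By the slice theorem, (ii) is necessary. So is (i): a stratum of codimension one gives boundary points, and a contractible rational homology manifold is orientable.

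Conversely, both conditions pass to the representations $M_v$. We use induction on $\dim V$, the case $\dim V\le1$ being clear. By the induction hypothesis and (i), $S(V)/G$ is a closed connected orientable rational homology manifold of positive dimension. We must show that it has the cohomology of a sphere.

If it does not, Poincar\'e duality gives two classes of positive degree with nonzero product. Let $T$ be a maximal torus of $G$. The homomorphism $H^*(S(V)/G)\to H^*(S(V)/T)$ is injective, because its composition with Oliver's transfer is multiplication by $\chi(G/T)\ne0$; see \cite{LMM}. By Lemma \ref{cup}, $\dim T=1$ and $V^T=0$. Then all nonzero vectors have finite stabilizers, and (ii) for $v=0$ gives a contradiction.
\end{proof}

\end{document}
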